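\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,mathtools}
\usepackage[inline]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincoro}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ku}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\toba}{\mathscr B}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\Ss}{\mathcal S}
\newcommand{\bg}{\mathfrak b}
\newcommand{\dg}{\mathfrak d}
\newcommand{\hg}{\mathfrak h}
\newcommand{\ug}{\mathfrak u}
\newcommand{\ot}{\otimes}
\newcommand{\yd}[1]{{}^{#1}_{#1}\mathcal{YD}}
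\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\car}{\operatorname{char}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\vx}[1]{\overset{#1}{\circ}}
\newcommand{\ed}[1]{\overset{#1}{\rule[.5ex]{2.4em}{.4pt}}}

\begin{document}

\title[Doubles of Nichols algebras in characteristic $2$]{On the Drinfeld doubles of Nichols algebras of blocks and over cyclic $2$-groups in characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Drinfeld double of the restricted Jordan plane in characteristic $2$ is known to be an abelian extension. We find the exact range of this result: we give a necessary and sufficient condition for the double of the bosonization of any finite-dimensional Nichols algebra over a finite group to be an abelian extension. In characteristic $2$ we then classify the finite-dimensional Nichols algebras of blocks, of sums of blocks and points over abelian $2$-groups, and of all Yetter--Drinfeld modules over cyclic $2$-groups, and we decide the question for each of them. Besides the restricted Jordan plane, blocks give Nichols algebras of dimensions $108$ and $256$. The double attached to the latter is a Hopf algebra of dimension $2^{20}$ with no non-trivial Hopf ideal.
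\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Nichols algebras of blocks}
Let $\ku$ be an algebraically closed field. For $\epsilon\in\ku^\times$ and $\ell\ge2$, the \emph{block} $\cV(\epsilon,\ell)$ is the space with basis $x_1,\dots,x_\ell$ and braiding
\[
c(x\ot y)=\mathtt J(y)\ot x,\qquad\text{where}\quad \mathtt J(x_j)=\epsilon x_j+x_{j-1},\quad x_0=0.
\]
In characteristic $0$, only the blocks $\cV(\pm1,2)$ have Nichols algebras of finite Gelfand--Kirillov dimension \cite{AAH1}. In odd characteristic these two Nichols algebras are finite-dimensional \cite{CLW,AAH2}. In characteristic $2$ they coincide; the resulting algebra, the \emph{restricted Jordan plane}, has dimension $16$ \cite{CLW}. Further examples in characteristic $2$, built from copies of $\cV(1,2)$, points and pale blocks, were found in \cite{ABDF1,BO}. Those papers do not aim at a classification.

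\subsection{Doubles and abelian extensions}
A finite-dimensional Hopf algebra $C$ is an \emph{abelian extension} if it has a normal commutative Hopf subalgebra $T$ with $C/CT^+$ cocommutative. Andruskiewitsch, Bagio, Della Flora and Fl\^ores proved in \cite[Theorem 1]{ABDF2} that, in characteristic $2$, there is such a sequence
\begin{equation}\label{eq:source}
\mathbf T\hookrightarrow D\big(\toba(\cV(1,2))\#\ku C_2\big)\twoheadrightarrow\ug(\mathfrak m),
\end{equation}
with $\mathbf T$ local and $\mathfrak m$ a restricted Lie algebra of dimension $5$. They also classified the indecomposable $\ug(\mathfrak m)$-modules, and later computed the Green ring \cite{ABDF3}. The analogues of \eqref{eq:source} in odd characteristic are in \cite{AP1,AP2}. Recently the sequence was extended to the sum of $\cV(1,2)$ and one point, in every positive characteristic \cite{ABDFMP}. For a family of sums of blocks and points in odd characteristic, the bosonizations themselves are shown to be abelian extensions in \cite{AN}. Our first result replaces these examples by a criterion.

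\begin{maintheorem}\label{thm:criterion}
Let $\car\ku=p>0$, let $\Gamma$ be a finite group, and let $V\in\yd{\ku\Gamma}$ with $\dim\toba(V)<\infty$. Put $H=\toba(V)\#\ku\Gamma$ and $\Sigma=\langle\supp V\rangle$. Then $D(H)$ is an abelian extension if and only if
\begin{equation}\label{Q}\tag{Q}
\Sigma\text{ is abelian and }(g-1)(h-1)\cdot V=0\text{ for all }g,h\in\Sigma.
\end{equation}
If \eqref{Q} holds and $\Gamma=\Sigma$ is a $p$-group, then the kernel can be chosen local and the cokernel connected. If moreover $\Gamma$ is elementary abelian, this cokernel is a restricted enveloping algebra.
\end{maintheorem}

In particular, in characteristic $2$ the double of \emph{every} finite-dimensional Nichols algebra over $C_2$ is an abelian extension. One would like \eqref{Q} to follow from $\dim\toba(V)<\infty$ for all abelian $2$-groups. This is false, and the next three theorems locate the exceptions in three natural classes. For the rest of the Introduction, $\car\ku=2$.

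\begin{maintheorem}\label{thm:blocks}
The Nichols algebra of $\cV(\epsilon,\ell)$ is finite-dimensional exactly in the following cases, where $\omega$ is a primitive cube root of $1$:
\[
\dim\toba(\cV(1,2))=16,\qquad \dim\toba(\cV(\omega,2))=108,\qquad\dim\toba(\cV(1,3))=256.
\]
The doubles of the last two, bosonized with $C_6$ and $C_4$ respectively, are not abelian extensions. Indeed $\mathbf D=D(\toba(\cV(1,3))\#\ku C_4)$, which has dimension $2^{20}$, has no Hopf ideals other than $0$ and $\mathbf D^+$.
\end{maintheorem}

The last two Nichols algebras seem to be new. Now let $\Gamma$ be a finite abelian $2$-group. A \emph{point} is a one-dimensional object of $\yd{\ku\Gamma}$; its action is trivial. A \emph{block of degree $g$ and size $\ell\ge2$} is an $\ell$-dimensional object, homogeneous of degree $g$, on which $g$ acts as a single Jordan block.

\begin{maintheorem}\label{thm:blocks-points}
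Let $\Gamma$ be a finite abelian $2$-group and $V=V_1\oplus\dots\oplus V_t\oplus P$, where $V_j$ is a block of degree $g_j$ and $P$ is a sum of points. Then $\dim\toba(V)<\infty$ if and only if
\begin{enumerate}[leftmargin=*,label=\rm(\roman*)]
\item every $V_j$ has size $2$ or $3$;
\item $g_i$ acts trivially on $V_j$ whenever $i\ne j$;
\item $\supp P$ acts trivially on every block of size $3$.
\end{enumerate}
In this case $D(\toba(V)\#\ku\Gamma)$ is an abelian extension if and only if no block has size $3$.
\end{maintheorem}

Over a cyclic group we need no hypothesis on the shape of $V$. Let $\Gamma=\langle g\rangle\neq 1$ be a cyclic $2$-group. The indecomposable objects of $\yd{\ku\Gamma}$ are the $V(h,\ell)$, with $h\in\Gamma$ and $1\le\ell\le|\Gamma|$: here $V(h,\ell)$ has degree $h$, and $g$ acts on it as a unipotent Jordan block of size $\ell$. We call $V(h,\ell)$ \emph{odd} if $h$ generates $\Gamma$, and \emph{even} otherwise. Since $\toba(V)$ and \eqref{Q} only involve $\langle\supp V\rangle$, we may assume that $V$ has an odd summand.

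\begin{maintheorem}\label{thm:cyclic}
Let $\Gamma\ne1$ be a cyclic $2$-group and let $V\in\yd{\ku\Gamma}$ have an odd summand. Then $\dim\toba(V)<\infty$ if and only if one of the following holds.
\begin{enumerate}[leftmargin=*,label=\rm(\alph*)]
\item The odd summands are points and the even ones have size at most $2$.
\item One odd summand has size $2$ and all other summands are points.
\item $V$ is the sum of an odd $V(h,3)$ and of points with degrees in $\langle g^4\rangle$.
\item $V$ is the sum of $V(h,3)$ with $h\in\langle g^4\rangle$, one odd point, and even points.
\end{enumerate}
In cases {\rm(a)} and {\rm(b)}, $D(\toba(V)\#\ku\Gamma)$ is an abelian extension with local kernel. In cases {\rm(c)} and {\rm(d)} it is not an abelian extension.
\end{maintheorem}

Case (d) without even points is the example $\mathfrak E_{3,1}$ of Bagio and Orozco Garc\'ia \cite[Theorem 2.1]{BO}.

\begin{maincoro}\label{cor:groups}
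Let $\Gamma$ be a finite abelian $2$-group. Then $D(\toba(V)\#\ku\Gamma)$ is an abelian extension for all $V\in\yd{\ku\Gamma}$ with $\dim\toba(V)<\infty$ if and only if $|\Gamma|\le2$.
\end{maincoro}

We do not classify all finite-dimensional Nichols algebras over non-cyclic abelian $2$-groups; there Theorem \ref{thm:criterion} decides the question for any given $V$.

Theorem \ref{thm:criterion} is proved in Section \ref{sec:abelian}. In Section \ref{sec:lie} we attach a Lie algebra $\dg$ to $H$; it provides lower bounds for $\dim\toba(V)$ and obstructions to finiteness. Section \ref{sec:blocks} proves Theorem \ref{thm:blocks}, with upper bounds coming from characteristic $0$. Section \ref{sec:classif} contains the remaining classifications and the simple modules of the abelian extensions in Theorem \ref{thm:blocks-points}.

\subsection{Notations and conventions}
Yetter--Drinfeld modules are finite-dimensional, and $\supp V$ is the set of $g\in\Gamma$ whose homogeneous component $V_g$ is nonzero. In $H=\toba(V)\#\ku\Gamma$ one has $\Delta(v)=v\ot1+g\ot v$ for $v\in V_g$. The bracket $[\ ,\ ]$ in an associative algebra is the ordinary commutator. We write $\cP_{g,1}(L)$ for the space of $x\in L$ with $\Delta(x)=x\ot1+g\ot x$, and $\cP(L)=\cP_{1,1}(L)$. From Section \ref{sec:lie} on, $\car\ku=2$.

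We use freely the following facts on Nichols algebras; see \cite{HS}. The component $\toba^n(V)$ is isomorphic to the image of the $n$-th quantum symmetrizer. If $V'\subseteq V$ is a subobject, then $\toba(V')\subseteq\toba(V)$. If $c^2=\id$ on $V'\ot V''$, then $\toba(V'\oplus V'')\simeq\toba(V')\ot\toba(V'')$ as vector spaces. Finally, $H=\bigoplus H_n$ is a graded Hopf algebra, and
\begin{equation}\label{eq:strict}
\text{the component } H_n\to H_1\ot H_{n-1}\text{ of $\Delta$ is injective for } n\ge2.
\end{equation}

\section{The Drinfeld double as an abelian extension}\label{sec:abelian}

\subsection{The double of an abelian extension}
Let $L$ be a finite-dimensional Hopf algebra. As in \cite{ABDF2}, $D(L)$ is the coalgebra $L\ot L^{*\mathrm{op}}$, both factors are Hopf subalgebras, and
\begin{equation}\label{eq:double}
fh=\langle f_{(1)},h_{(1)}\rangle\langle f_{(3)},\Ss(h_{(3)})\rangle\,h_{(2)}f_{(2)},\qquad h\in L,\ f\in L^{*\mathrm{op}}.
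\end{equation}
Let $K\subseteq L$ be a normal Hopf subalgebra and $\pi\colon L\to\overline L=L/LK^+$ the quotient map. Then $K$ is the algebra of left, and also of right, coinvariants of $\pi$, and the dual sequence $\overline L^*\to L^*\to K^*$ is exact \cite[\S3.4]{Mo}. For semisimple $L$ the next statement is due to Burciu \cite[Theorem 5.4]{Bu}.

\begin{prop}\label{prop:double}
Suppose that $K$ is commutative and $\overline L$ is cocommutative. Then $T=K\ot\overline L^*$ is a normal commutative Hopf subalgebra of $D=D(L)$, and $D/DT^+$ is a quotient coalgebra of $\overline L\ot K^*$, hence cocommutative.
\end{prop}

\begin{proof}
The pairing between $\overline L^*$ and $K$ is trivial, so they commute by \eqref{eq:double}. Thus $T$ is a commutative Hopf subalgebra. For $h\in L$ and $f\in\overline L^*$,
\[
\Ss(h_{(1)})fh_{(2)}=\langle f_{(1)},h_{(2)}\rangle\langle f_{(3)},\Ss(h_{(4)})\rangle\,\Ss(h_{(1)})h_{(3)}\ot f_{(2)}\in L\ot\overline L^*.
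\]
Applying $(\pi\ot\id)\Delta$ to the first factor gives
\[
\langle f_{(1)},h_{(3)}\rangle\langle f_{(3)},\Ss(h_{(6)})\rangle\,\pi(\Ss(h_{(2)})h_{(4)})\ot\Ss(h_{(1)})h_{(5)}\ot f_{(2)}.
\]
Here $h_{(3)}$ and $h_{(4)}$ enter only through $\pi$. Since $\overline L$ is cocommutative we may swap them, and then $\Ss(h_{(2)})h_{(3)}$ cancels. So the first factor is coinvariant, and $\Ss(h_{(1)})fh_{(2)}\in T$.

Next let $a\in K$ and $f\in L^{*\mathrm{op}}$, and let $\rho\colon L^*\to K^*$ be the restriction. With products and antipode taken in $D$,
\[
f_{(1)}a\Ss(f_{(2)})=\langle f_{(1)},a_{(1)}\rangle\langle f_{(3)},\Ss(a_{(3)})\rangle\,a_{(2)}\ot f_{(2)}\Ss(f_{(4)}).
\]
Apply $(\id\ot\rho)\Delta$ to the second factor. The same swap, now in the cocommutative $K^*$, shows that this factor is coinvariant, so it lies in $\overline L^*$.

As $K$ and $\overline L^*$ are normal in $L$ and $L^*$, we conclude that $T$ is stable under the right adjoint action of $L$ and the left adjoint action of $L^{*\mathrm{op}}$. The antipode is bijective, so left and right stability are equivalent, and $T$ is normal. Finally, the coalgebra surjection $L\ot L^*\to D/DT^+$ vanishes on $\ker\pi\ot L^*+L\ot\ker\rho$.
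\end{proof}

\subsection{A commutative subalgebra of the bosonization}
In this subsection $\car\ku=p>0$, and $H=\toba(V)\#\ku\Gamma$ may be infinite-dimensional.

\begin{lemma}\label{lem:comm}
Let $C$ be a graded subalgebra of $H$ such that $C_0$ commutes with $C_0+C_1$. If $\Delta(C_n)\subseteq C\ot C$ for $n\le m$, then $[C_i,C_j]=0$ for $i+j\le m$. If this holds for all $m$, then $a^p=0$ for all $a\in C_n$, $n\ge1$.
\end{lemma}

\begin{proof}
We use induction on $n=i+j\geq 2$. For $a\in C_i$ and $b\in C_j$,
\[
\Delta[a,b]=[a_{(1)},b_{(1)}]\ot a_{(2)}b_{(2)}+b_{(1)}a_{(1)}\ot[a_{(2)},b_{(2)}].
\]
The component in $H_1\ot H_{n-1}$ vanishes by induction, so $[a,b]=0$ by \eqref{eq:strict}. If $C$ is commutative, then $\Delta(a^p)=\sum a_{(1)}^p\ot a_{(2)}^p$ has no component in $H_1\ot H$, and \eqref{eq:strict} applies again.
\end{proof}

\begin{prop}\label{prop:K}
Let $N\supseteq\supp V$ be a normal abelian subgroup of $\Gamma$. Let $W\subseteq V$ be a subobject on which $N$ acts trivially, with $(g-1)\cdot V\subseteq W$ for all $g\in N$. Let $K$ be the smallest subalgebra of $H$ that contains $N$ and $W$ and is stable under the derivations $[v,-]$, $v\in V$. Then $K$ is a commutative graded subbialgebra, stable under the left adjoint action of $H$, and $\ad v=[v,-]$ on $K$ for $v\in V$.
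\end{prop}

\begin{proof}
Clearly $K$ is graded and $K_0=\ku N$. Since $[v,g]=(v-g\cdot v)g$, we have $K_1=W\ku N$, which commutes with $K_0$. Let $n\ge2$ and suppose that $\Delta(K_m)\subseteq K\ot K$ for $m<n$. By Lemma \ref{lem:comm}, $N$ commutes with these $K_m$. Hence for $v\in V_g$ and $a\in K_{n-1}$,
\[
\Delta[v,a]=[v,a_{(1)}]\ot a_{(2)}+ga_{(1)}\ot[v,a_{(2)}]\in K\ot K.
\]
Now $K_n$ lies in the subalgebra generated by $[V,K_{n-1}]$ and the $K_m$ with $m<n$. So $K$ is a subbialgebra, and it is commutative by Lemma \ref{lem:comm}. It is stable under conjugation by $\Gamma$, and $(\ad v)(a)=va-gag^{-1}v=[v,a]$ for $a\in K$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}
Assume \eqref{Q}. Apply Proposition \ref{prop:K} to $N=\Sigma$ and $W=\sum_{g\in\Sigma}(g-1)\cdot V$. As $\dim H<\infty$, $K$ is a normal Hopf subalgebra. The quotient $\overline H=H/HK^+$ is generated by group-like elements and by the image of $V$, which consists of primitive elements. So $\overline H$ is cocommutative, and $D(H)$ is an abelian extension by Proposition \ref{prop:double}.

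If $\Gamma=\Sigma$ is a $p$-group, then $K$ is local, and $\overline H$ is generated by primitive elements, hence connected. Thus $T=K\ot\overline H^*$ is local and $\overline H\ot K^*$ is connected. If $\Gamma$ is elementary abelian, then $a^p=0$ for all $a\in K^+$ by Lemma \ref{lem:comm}. So $K$ is the coordinate ring of a group scheme of height at most one, and $K^*$ is generated by primitive elements. The same then holds for the cokernel, which is therefore a restricted enveloping algebra \cite[Theorem 6.11]{MM}.

Conversely, let $T\hookrightarrow D(H)\overset{\pi}{\twoheadrightarrow}U$ be an abelian extension and let $0\ne v\in V_g$. Cocommutativity of $U$ gives
\[
(\pi(g)-1)\ot\pi(v)=\pi(v)\ot(\pi(g)-1).
\]
Suppose that $\pi(g)\ne1$. Then $\pi(v')=0$ for some $v'=v-\lambda(g-1)$. Since $\Delta(v')=v'\ot1+g\ot v'$, the element $v'$ is coinvariant, so it lies in $T$. As $T$ is a subcoalgebra, $g\in T$, which contradicts $\pi(g)\ne 1$. Hence $\pi(\Sigma)=1$, so $\Sigma\subseteq T$ is abelian. For $h\in\Sigma$, the element $y=hvh^{-1}-v\in V_g$ satisfies $\pi(y)=0$. So $y\in T$, and $y$ commutes with $\Sigma$. This is \eqref{Q}. \qed

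\begin{remark}
For the restricted Jordan plane over $C_2=\langle g\rangle$, the algebra $K$ is generated by $g$, $x_1$ and $[x_2,x_1]$, and $\overline H=\ku[x_2]/(x_2^4)$. One recovers the sequence \eqref{eq:source}.
\end{remark}

The same construction produces finite-dimensional Nichols algebras.

\begin{coro}\label{cor:points}
Let $V=U\oplus P$ satisfy \eqref{Q}, where $\Gamma$ acts trivially on $P$. If $\dim\toba(U)<\infty$, then $\dim\toba(V)<\infty$.
\end{coro}

\begin{proof}
Take $N=\Sigma$ and $W=V^\Sigma\supseteq P$ in Proposition \ref{prop:K}. The space $\ad(\toba(U))(P)\subseteq K$ is finite-dimensional, lies in positive degrees, and is stable under $[u,-]$ for $u\in U$. By Lemma \ref{lem:comm} it generates a finite-dimensional algebra $C$. Then $C\,\toba(U)$ is a subalgebra of $\toba(V)$ that contains $V$.
\end{proof}

\section{The Lie algebra \texorpdfstring{$\dg$}{d}}\label{sec:lie}

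In this section $\Gamma$ is a finite abelian $2$-group and $V=V_1\oplus\dots\oplus V_\theta$, where $V_i$ is a subobject homogeneous of degree $g_i$. \emph{We assume that $\dim\toba(V)<\infty$.} The Hopf algebra $H$ is $\N_0^\theta$-graded, with $\Gamma$ in degree $0$ and $V_i$ in degree $\alpha_i$, the $i$-th basis vector. Signs are omitted, since $\car\ku=2$.

\subsection{The radical filtration}
The ideal $J=H^+$ is nilpotent. Following Quillen's treatment of group algebras \cite{Qu}, consider $\gr H=\bigoplus J^m/J^{m+1}$. It is generated by the primitive elements in $J/J^2$, so $\gr H=\ug(\bg)$ with $\bg=\cP(\gr H)$ \cite[Theorem 6.11]{MM}. We write $\bg=\bigoplus_{\alpha\in\N_0^\theta}\bg_\alpha$ and $\hg=\bg_0$. The subalgebra $\hg$ is abelian, and it acts nilpotently on $\bg$. The PBW theorem gives
\begin{equation}\label{eq:hilbert}
\sum_\alpha\dim\toba(V)_\alpha\,t^\alpha=\prod_{\alpha\ne0}(1+t^\alpha)^{\dim\bg_\alpha}.
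\end{equation}
Let $n_g\in\hg$ be the class of $g-1$ in $J/J^2$, so that $n_{gh}=n_g+n_h$. For $\alpha=\sum a_i\alpha_i$ put $n_\alpha=\sum a_in_{g_i}$. Let $I=(\ku\Gamma)^+$.

\begin{lemma}\label{lem:b}
\begin{enumerate}[leftmargin=*,label=\rm(\roman*)]
\item $\bg_{\alpha_i}=\bigoplus_mI^m\cdot V_i/I^{m+1}\cdot V_i$, and $\ad n_g$ acts on it by the map induced by $g-1$.
\item The $\bg_{\alpha_i}$ generate $\bigoplus_{\alpha\ne0}\bg_\alpha$ as a restricted Lie algebra.
\item If $\alpha\ne0$, then $\bg_\alpha$ is spanned by classes of elements of $\toba(V)_\alpha$.
\item If $i\ne j$, then $\dim\bg_{\alpha_i+\alpha_j}=\rank\,(c^2-\id)|_{V_i\ot V_j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varpi\colon H\to\ku\Gamma$ be the projection and $\vartheta(x)=x_{(1)}\Ss(\varpi(x_{(2)}))$. Then $\vartheta$ is a projection onto $\toba(V)$ that preserves the filtration, and $\gr\vartheta$ fixes the primitive elements of nonzero degree. This gives (iii).

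The space $J^{m+1}\cap H_{\alpha_i}$ is spanned by the $avb$ with $v\in V_i$, $a\in I^r$, $b\in I^s$ and $r+s=m$. Since $\vartheta(avb)=\varepsilon(b)\,a\cdot v$ and $(g-1)\cdot v=[g-1,v]g^{-1}$, we get $J^{m+1}\cap V_i=I^m\cdot V_i$. The classes of elements of $V_i$ are primitive, so (i) follows.

The algebra $\gr H$ is generated by $\hg$ and the $\bg_{\alpha_i}$, and the restricted subalgebra generated by the latter is $\hg$-stable. This gives (ii). Finally, the kernel of $\id+c$ on $V_i\ot V_j\oplus V_j\ot V_i$ is isomorphic to the space of fixed points of $c^2$ on $V_i\ot V_j$. So (iv) follows from \eqref{eq:hilbert}.
\end{proof}

\subsection{The double}
Since $\gr H$ is cocommutative, $\Delta-\Delta^{\mathrm{op}}$ raises the filtration by one. It induces a co-Poisson structure $\delta$ on $\gr H$, which makes $\bg$ a Lie bialgebra. This is Drinfeld's quasi-classical limit \cite{Dr}. The verification involves no division, and the bracket of $\bg^*$ is alternating because $(f\ot f)(\Delta-\Delta^{\mathrm{op}})=0$ for all $f\in H^*$.

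Let $\dg=\bg\oplus\bg^*$ be the double of this Lie bialgebra. It is a finite-dimensional $\Z^\theta$-graded Lie algebra, and the canonical symmetric form $(\ |\ )$ is invariant. We have $\dg_0=\hg\oplus\hg^*$. For $\alpha>0$, that is, $0\ne\alpha\in\N_0^\theta$, we have $\dg_\alpha=\bg_\alpha$ and $\dg_{-\alpha}=\bg_\alpha^*$. All other components vanish. In particular,
\begin{equation}\label{eq:mixed}
\dg_\alpha=0\quad\text{if $\alpha$ has coordinates of both signs.}
\end{equation}

\begin{lemma}\label{lem:d}
Let $\alpha>0$, $e\in\dg_\alpha$, $f\in\dg_{-\alpha}$ and $\varphi\in\hg^*$. Then
\[
[\varphi,e]=\varphi(n_\alpha)e,\qquad[\varphi,f]=\varphi(n_\alpha)f,\qquad[e,f]=(e|f)\,n_\alpha+\varphi_{e,f},
\]
where $\varphi_{e,f}\in\hg^*$ is given by $\varphi_{e,f}(n)=([n,e]\,|\,f)$.
\end{lemma}

\begin{proof}
Write $\alpha=\sum a_i\alpha_i$ and $g=\prod g_i^{a_i}$. For $x\in\toba(V)_\alpha$, the component of $(\Delta-\Delta^{\mathrm{op}})(x)$ in $H_0\ot H_\alpha$ is $(g-1)\ot x$. By Lemma \ref{lem:b} (iii), the component of $\delta(e)$ in $\hg\ot\bg_\alpha$ is $n_\alpha\ot e$. Hence $(e\,|\,[f,\varphi])=\varphi(n_\alpha)(e|f)$. All three formulas now follow from the invariance of the form.
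\end{proof}

Suppose that some $g\in\Gamma$ acts on $V_i$ as a single Jordan block of size $\ell$. Then $\Gamma$ acts on $V_i$ by polynomials in $g$. So the classes of a Jordan basis form a basis $x_1,\dots,x_\ell$ of $\dg_{\alpha_i}$. Let $y_1,\dots,y_\ell\in\dg_{-\alpha_i}$ be the dual basis, and put $x_0=y_{\ell+1}=0$ and $\varphi_{jk}=\varphi_{x_j,y_k}$. Then
\begin{equation}\label{eq:local}
\begin{aligned}
[n_g,x_j]&=x_{j-1},&[x_j,y_k]&=\delta_{j,k}\,n_{\alpha_i}+\varphi_{jk},\\
[n_g,y_j]&=y_{j+1},&\varphi_{jk}(n_g)&=\delta_{j-1,k}.
\end{aligned}
\end{equation}

\subsection{An obstruction}
The next lemma is a rank two computation of the kind used by Weisfeiler and Kac for contragredient Lie algebras \cite{WK}.

\begin{lemma}\label{lem:obstruction}
Let $\mathfrak l$ be a $\Z$-graded Lie algebra in characteristic $2$. For $i=1,2$, let $e_i\in\mathfrak l_{d_i}$ and $f_i\in\mathfrak l_{-d_i}$ be nonzero, with $d_i>0$, and put $h_i=[e_i,f_i]$. Suppose that
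\begin{enumerate}[leftmargin=*,label=\rm(\alph*)]
\item $[h_i,e_j]=a_{ij}e_j$ and $[h_i,f_j]=a_{ij}f_j$ for some scalars $a_{ij}$;
\item $[e_1,f_2]$ and $[e_2,f_1]$ commute with $e_1,e_2,f_1,f_2$;
\item $a_{12}a_{22}\ne0$, and either $a_{11}\ne0$ or $a_{21}=0$.
\end{enumerate}
Then $\dim\mathfrak l=\infty$.
\end{lemma}

\begin{proof}
Replace $\mathfrak l$ by the subalgebra generated by the four elements, modulo its center. Then $[e_1,f_2]=[e_2,f_1]=0$, and $h_2\ne0$ because $e_2$ was not central. Rescale $f_2$ so that $a_{22}=1$. If $a_{11}\ne0$, rescale $f_1$ so that $a_{11}=1$ and put $m=2$; otherwise put $m=1$. Let $a=a_{12}$, $A=\ad e_1$ and $B=\ad f_1$. Then $E=A^m$ and $F=B^m$ are derivations, and
\[
Ef_2=Fe_2=0,\qquad Eh_2=Fh_2=0,\qquad EFf_2=af_2.
\]
For the last identity, note that $ABf_2=af_2$ and, if $m=2$, that $AB^2f_2=(a+1)Bf_2+aBf_2=Bf_2$.

Put $e_3=Ee_2$ and $f_3=a^{-1}Ff_2$. Then $[e_3,f_2]=Eh_2=0$ and $[e_2,f_3]=a^{-1}Fh_2=0$. Applying $E$ to the second equality gives $[e_3,f_3]=h_2$, so $e_3$ and $f_3$ are nonzero. On them $h_2$ acts by $1+ma_{21}=1$. Thus $(e_2,f_2)$ and $(e_3,f_3)$ satisfy the hypotheses, with all $a_{ij}=1$ and with degrees $d_2$ and $d_2+md_1$. Iterating, we obtain nonzero elements of unbounded degree.
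\end{proof}

We shall mostly be in the following situation. There are $n\in\hg$ and an additive map $\lambda\colon\Z^\theta\to\ku$ such that
\begin{equation}\label{eq:lambda}
n_\alpha-\lambda(\alpha)n\ \text{ centralizes $\bg$, for all }\alpha\in\Z^\theta.
\end{equation}
By Lemma \ref{lem:b} (ii), it suffices to check this on the $\bg_{\alpha_i}$. Under \eqref{eq:lambda}, each $\varphi_{e,f}$ acts on $\dg_{\pm\beta}$, $\beta>0$, by the scalar $\lambda(\beta)\varphi_{e,f}(n)$.

An \emph{$n$-pair} of degree $\beta>0$ is a pair $(e,f)\in\dg_\beta\times\dg_{-\beta}$ with $(e|f)=0$ and $([n,e]\,|\,f)=1$. We say that $n$ \emph{moves} $\dg_\beta$ if $[n,\dg_\beta]\ne0$. Since $\ad n$ is nilpotent, an $n$-pair of degree $\beta$ exists whenever $n$ moves $\dg_\beta$.

\begin{coro}\label{cor:obstruction}
Assume \eqref{eq:lambda}, and let $\beta_1,\beta_2>0$ with $\lambda(\beta_2)\ne0$.
\begin{enumerate}[leftmargin=*,label=\rm(\roman*)]
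\item No $n$-pairs $(e_i,f_i)$ of degrees $\beta_i$ satisfy condition {\rm(b)} of Lemma \ref{lem:obstruction}.
\item If $n$ moves $\dg_{\beta_1}$ and $\dg_{\beta_2}$, then $\dg_{\beta_1-\beta_2}\ne0$.
\end{enumerate}
\end{coro}

\begin{proof}
For two $n$-pairs, (a) holds with $a_{ij}=\lambda(\beta_j)$, and so (c) holds. Grading $\dg$ by the sum of the coordinates, we get (i) from Lemma \ref{lem:obstruction}. Part (ii) follows, since $\dg_{\beta_1-\beta_2}$ and $\dg_{\beta_2-\beta_1}$ are dual to each other.
\end{proof}

\begin{coro}\label{cor:size4}
A block in $\yd{\ku\Gamma}$ with finite-dimensional Nichols algebra has size at most $3$.
\end{coro}

\begin{proof}
Take $\theta=1$, $n=n_{\alpha_1}$ and $\lambda(\alpha_1)=1$. If $\ell\ge4$, then $(x_4,y_3)$ and $(x_2,y_1)$ are $n$-pairs. By \eqref{eq:local}, $[x_4,y_1]=\varphi_{41}$ and $[x_2,y_3]=\varphi_{23}$ act as zero on $\dg_{\pm\alpha_1}$. This contradicts Corollary \ref{cor:obstruction} (i).
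\end{proof}

\section{Blocks}\label{sec:blocks}

\subsection{Reduction modulo \texorpdfstring{$2$}{2}}\label{subsec:reduction}
Let $R\subset\mathbb C$ be a subring with a ring map $R\to\ku$. Let $M=\bigoplus M_i$ be a finite sum of free $R$-modules of finite rank, and let $\gamma_i$ be commuting automorphisms of $M$ that preserve each summand. Then $c(x\ot y)=\gamma_i(y)\ot x$, for $x\in M_i$, is a braiding. The rank of the quantum symmetrizer cannot increase under specialization, so
\begin{equation}\label{eq:reduction}
\dim\toba(M\ot_R\ku)\le\dim\toba(M\ot_R\mathbb C).
\end{equation}
This principle is used in \cite{HMV,AHV} to prove infinite dimension in characteristic $0$. We use it in the other direction.

We need four complex Nichols algebras of diagonal type from Heckenberger's list \cite{H}; see \cite{AA} for their PBW bases. Below, $\xi\in\mathbb C$ is a primitive cube root of $1$ and $\mathrm i^2=-1$. Each dimension is displayed as the product of the heights of the positive roots.
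\begin{align}
&\vx{\xi}\ed{-\xi^2}\vx{-\xi}&&\text{type }\mathtt{br}(2),&&3\cdot6\cdot3\cdot2=108;\label{dg:br}\\
&\vx{\mathrm i}\ed{-\mathrm i}\vx{-1}\ed{\mathrm i}\vx{-\mathrm i}&&\text{super type }A,&&4^2\cdot2^4=2^8;\label{dg:A1}\\
&\vx{-1}\ed{\mathrm i}\vx{-1}\ed{-\mathrm i}\vx{-1}&&\text{super type }A,&&4^2\cdot2^4=2^8;\label{dg:A2}\\
&\text{all labels $-1$}&&\text{Cartan type }A_5,&&2^{15}.\label{dg:A5}
\end{align}

\subsection{The block \texorpdfstring{$\cV(1,3)$}{V(1,3)}}

\begin{prop}\label{prop:V13}
The Hilbert series of $\toba(\cV(1,3))$ is $(1+t)^3(1+t^2)^4(1+t^3)$. In particular, its dimension is $2^8$.
\end{prop}

\begin{proof}
Let $R=\Z[\mathrm i]$, with $\mathrm i\mapsto1\in\ku$. On $M=R^3$ put $\gamma(x_j)=q_jx_j+x_{j-1}$, where $(q_1,q_2,q_3)=(\mathrm i,-1,-\mathrm i)$. Then $M\ot\ku=\cV(1,3)$. Over $\mathbb C$ the map $\gamma$ is diagonalizable, so the braiding is diagonal with matrix $q_{jk}=q_k$. Its diagram is \eqref{dg:A1}. By \eqref{eq:reduction} the dimension is at most $2^8$.

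Realize $V=\cV(1,3)$ over $C_4=\langle g\rangle$. Section \ref{sec:lie} now applies; write $\alpha=\alpha_1$. The fixed space of $c^2=g\ot g$ on $V\ot V$ has dimension $3$, the number of Jordan blocks of $g\ot g$. It contains $w=x_1\ot x_2+x_2\ot x_1$, and $c(w)=w+x_1\ot x_1\neq w$. Hence $\dim\ker(\id+c)\le2$ and $\dim\toba^2(V)\ge7$. By \eqref{eq:hilbert}, $\dim\bg_{2\alpha}\ge4$.

By \eqref{eq:local}, $[y_2,x_3]$ acts on $\dg_{m\alpha}$ by $m$, and $[y_2,x_1]$ acts by $0$. So
\[
[y_2,[x_3,x_1]]=x_1,\qquad[y_2,[x_3,[x_3,x_1]]]=[x_3,x_1],
\]
and therefore $\bg_{3\alpha}\ne0$. By \eqref{eq:hilbert} and the upper bound, the $\bg_{m\alpha}$ have dimensions $3,4,1$ for $m=1,2,3$, and they vanish for $m\ge4$.
\end{proof}

\subsection{The block \texorpdfstring{$\cV(\omega,2)$}{V(w,2)}}
Filter $V=\cV(\epsilon,\ell)$ by the subspaces $\ku\{x_1,\dots,x_j\}$, and give $\toba(V)$ the induced algebra filtration. As in \cite{AAH1}, the associated graded object $A$ is a braided Hopf algebra generated in degree one. Its braiding on $A^m\ot A^n$ is $\epsilon^{mn}$ times the flip. So there is a surjection
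\begin{equation}\label{eq:diag}
A\twoheadrightarrow\toba(V^{\mathrm{diag}}),
\end{equation}
where $V^{\mathrm{diag}}$ has dimension $\ell$ and its braiding is $\epsilon$ times the flip.

\begin{prop}\label{prop:Vomega}
$\dim\toba(\cV(\omega,2))=108$.
\end{prop}

\begin{proof}
Let $R=\Z[\xi]$ with $\xi\mapsto\omega$, and put $\gamma(x_1)=\xi x_1$ and $\gamma(x_2)=-\xi x_2+x_1$. The reduction is $V=\cV(\omega,2)$, and the complex diagram is \eqref{dg:br}. So $\dim\toba(V)\le108$.

We claim that $\dim\toba^3(V)=6$. We have $\mathtt J=\omega s$ with $s^2=\id\ne s$. Choose a basis $v_0,v_1$ swapped by $s$, and write $ijk$ for $v_i\ot v_j\ot v_k$, with indices modulo $2$. Then $c(v_i\ot v_j)=\omega v_{j+1}\ot v_i$. The third symmetrizer is $(1+c_1)\Phi$, where $\Phi=1+c_2+c_2c_1$. The factor $1+c_1$ is invertible, because $\omega^{-1}c_1$ is unipotent. The map $\Phi$ commutes with $\sigma=s^{\ot3}$, and $V^{\ot3}$ is free over $\ku[\sigma]/(\sigma^2+1)$ with basis $p_0=000$, $p_1=110$, $p_2=011$, $p_3=101$. One computes
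\begin{align*}
\Phi p_0&=p_0+\omega^2p_1+\omega\sigma p_3,&\Phi p_1&=p_1+\omega^2p_2+\omega\sigma p_0,\\
\Phi p_2&=p_2+\omega^2p_0+\omega\sigma p_1,&\Phi p_3&=\omega(p_3+\sigma p_2).
\end{align*}
In the cokernel, use $\Phi p_3$ and $\Phi p_0$ to eliminate $p_3$ and $p_2$. The remaining relations are $(\sigma+1)p_0=(\sigma+1)p_1=0$. So the cokernel has dimension $2$, which proves the claim.

Now $V^{\mathrm{diag}}$ is of Cartan type $A_2$ at $\omega$. Its Nichols algebra has Hilbert series $(1+t+t^2)^2(1+t^2+t^4)=1+2t+4t^2+4t^3+\cdots$ and dimension $27$. So the kernel of \eqref{eq:diag} vanishes in degrees at most $2$ and has dimension $2$ in degree $3$. This degree $3$ part therefore consists of primitive elements. They generate a Hopf subalgebra of $A$ on which the braiding is the flip, hence a restricted enveloping algebra of dimension $2^r$ with $r\ge2$. By the Nichols--Zoeller theorem \cite[\S3.1]{Mo}, applied after bosonization with $C_3$, both $27$ and $2^r$ divide $\dim A$. So $\dim A\ge108$.
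\end{proof}

\subsection{The double of \texorpdfstring{$\cV(1,3)$}{V(1,3)}}
Let $V=\cV(1,3)$, $\Gamma=C_4=\langle g\rangle$, $H=\toba(V)\#\ku\Gamma$ and $\mathbf D=D(H)$.

\begin{prop}\label{prop:simple}
The only nonzero Hopf ideal of $\mathbf D$ is $\mathbf D^+$.
\end{prop}

\begin{proof}
The graded algebra $H^*$ is generated by $\ku^\Gamma$, in degree $0$, and by the functionals $w_1,w_2,w_3$ of degree $1$ given by $w_j(x_ih)=\delta_{i,j}$ for $h\in\Gamma$. Define $m_{jk}\in\ku^\Gamma$ by $h\cdot x_k=\sum_jm_{jk}(h)x_j$. Then $m_{jj}=1$. The functions $\zeta=m_{12}$ and $m_{13}$ take the values $r$ and $\binom r2$ at $g^r$, so they generate $\ku^\Gamma$. Moreover $\zeta$ is primitive, $[\zeta,w_j]=w_j$, and $\Delta(w_j)=w_j\ot1+\sum_km_{jk}\ot w_k$. Put $w_4=0$. From \eqref{eq:double} we get
\begin{gather}
w_jx_i+x_i(w_j+w_{j+1})=\delta_{i,j}+g\,m_{ji},\label{eq:wx}\\
[f,x_i]=f(g)x_i+f(x_i)(1+g),\qquad[f,g]=0,\qquad f\in\cP(H^*).\label{eq:fx}
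\end{gather}
In particular $[\zeta,x_i]=x_i$.

Let $\cI\ne0$ be a Hopf ideal. Since $H$ is local, $H^*$ is connected. So the coalgebra $\mathbf D=H\ot H^*$ is pointed with group $\Gamma$, and
\[
\cP(\mathbf D)=\cP(H^*),\qquad\cP_{h,1}(\mathbf D)=\ku(h-1)\oplus V_h\quad\text{for }h\ne1.
\]
By the theorems of Heyneman--Radford and Taft--Wilson \cite[\S\S5.3, 5.4]{Mo}, $\cI$ meets one of these spaces non-trivially.

We show that $x_1\in\cI$. A nonzero $f\in\cP(H^*)$ cannot vanish at both $g$ and $x_3$, since these generate $H$. If such an $f$ lies in $\cI$, then $[f,x_3]$ is a nonzero element of $\cI\cap\cP_{g,1}(\mathbf D)$ by \eqref{eq:fx}. So there are two cases left.
\begin{itemize}[leftmargin=*]
\item If $h-1\in\cI$ for some $h\ne1$, then $g^2-1\in\cI$. Hence $x_1=g^2x_3g^{-2}+x_3\in\cI$.
\item If $v+\mu(g-1)\in\cI$ with $0\ne v\in V$, then its commutator with $\zeta$ is $v$. Hence $\cI\cap V$ is a nonzero $\Gamma$-submodule, and it contains $x_1$.
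\end{itemize}

Now \eqref{eq:wx} with $i=j=1$ gives $1+g\in\cI$. Hence $x_2=gx_3g^{-1}+x_3\in\cI$. Then \eqref{eq:wx} with $i=2$, $j=1$ gives $\zeta\in\cI$. Taking commutators with $\zeta$, all $x_i$ and $w_j$ lie in $\cI$. Finally \eqref{eq:wx} with $i=3$, $j=1$ gives $m_{13}\in\cI$. So $\cI=\mathbf D^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blocks}]
The three dimensions are given by \cite[Theorem 3.1]{CLW} and Propositions \ref{prop:Vomega} and \ref{prop:V13}. Conversely, let $\dim\toba(\cV(\epsilon,\ell))<\infty$. If $\epsilon=1$, realize the block over a cyclic $2$-group; then $\ell\le3$ by Corollary \ref{cor:size4}.

Let $\epsilon\ne1$. Since $x_1$ is nilpotent, $\epsilon$ is a root of unity, necessarily of odd order $N\ge3$. Then $V^{\mathrm{diag}}$ is of Cartan type, with all off-diagonal Cartan entries equal to $2-N$. Its Nichols algebra is finite-dimensional by \eqref{eq:diag}. Over any field, this forces the Cartan matrix to be of finite type \cite[Theorem 15.1.14]{HS}. Hence $N=3$ and $\ell=2$.

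For $\cV(\omega,2)$ and $\cV(1,3)$ we have $(\mathtt J-1)^2\ne0$, so \eqref{Q} fails. The last assertion is Proposition \ref{prop:simple}.
\end{proof}

\section{The classifications}\label{sec:classif}

\subsection{Blocks and points}
Let $\Gamma$ be a finite abelian $2$-group. The main step is that a block of size $3$ admits no interaction with a point.

\begin{prop}\label{prop:V13point}
Let $V=V_1\oplus\ku x$, where $V_1$ is a block of size $3$ and $x$ is a point of degree $h$. If $h$ acts non-trivially on $V_1$, then $\dim\toba(V)=\infty$.
\end{prop}

\begin{proof}
Suppose not. Let $g$ be the degree of $V_1$, let $\alpha,\gamma\in\Z^2$ be the degrees of $V_1$ and $x$, and put $n=n_g$. On $V_1$ we have $h=1+a(g-1)+b(g-1)^2$, with $(a,b)\ne(0,0)$. So \eqref{eq:lambda} holds with $\lambda(\alpha)=1$ and $\lambda(\gamma)=a$. We use the notation \eqref{eq:local}. Note that $[\hg,x]=0$, and that $[y_j,x]=0$ by \eqref{eq:mixed}.

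\smallskip
\emph{Case 1: $a\notin\{0,1\}$.} Let $(e,f)$ be $(x_3,y_2)$ or $(x_2,y_1)$, and let $0\ne v\in\dg_{\gamma+r\alpha}$ with $[f,v]=0$. Put $\mu=a+r$. Then
\[
(\ad f)(\ad e)^kv=\Big(k\mu+\tbinom k2\Big)(\ad e)^{k-1}v.
\]
For $k=1,2,3$ the coefficients are $\mu$, $1$ and $\mu+1$, so $(\ad e)^3v\ne0$. Thus $v=(\ad x_3)^3x\ne0$. This element is killed by $y_1$, because $[x_3,y_1]=\varphi_{31}$ acts as zero. Hence $(\ad x_2)^3v\ne0$. So the largest $m$ with $\dg_{\gamma+m\alpha}\ne0$ is at least $6$.

Let $0\ne w\in\dg_{\gamma+m\alpha}$. If $[n,w]=0$, then
\[
[x_3,[n,[y_1,w]]]=[x_3,[y_2,w]]=(a+m)w\ne0.
\]
So $n$ moves $\dg_{\gamma+r\alpha}$ for $r=m$ or for $r=m-1$; in either case $r\ge5$. It also moves $\dg_{\gamma+\alpha}$, because $[y_1,[n,[x_3,x]]]=[y_1,[x_2,x]]=ax$. But $\dg_{(r-1)\alpha}=0$ by Proposition \ref{prop:V13} and \eqref{eq:hilbert}. This contradicts Corollary \ref{cor:obstruction} (ii).

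\smallskip
\emph{Case 2: $a\in\{0,1\}$.} Put $\beta=\gamma$ if $a=1$, and $\beta=\alpha+\gamma$ if $a=0$. Then $\lambda(\beta)=1$ and $\dim\dg_\beta=1$; for $a=0$ the latter is Lemma \ref{lem:b} (iv). Let $z$ and $z^*$ be dual generators of $\dg_\beta$ and $\dg_{-\beta}$. Since $\hg$ acts nilpotently, $[\hg,z]=0$ and $[z,z^*]=n_\beta$. Let $Z$ be the centralizer of $\dg_{\pm\alpha}+\dg_{\pm\beta}$ in $\dg$. We claim that
\begin{equation}\label{eq:claim}
[z,y_j]=0,\qquad[z^*,x_j]\in Z.
\end{equation}
For $a=1$ this follows from \eqref{eq:mixed}. Let $a=0$, and let $x^*\in\dg_{-\gamma}$ be dual to $x$. By Lemma \ref{lem:b} (ii), $\dg_\beta$ is spanned by the $[x,x_k]$. We have $[y_j,[x,x_k]]=[x,[y_j,x_k]]=0$, since $\lambda(\gamma)=0$. This is the first assertion. For the second, it suffices to show that $x^*\in Z$:
\begin{itemize}[leftmargin=*]
\item $[x^*,x_k]=0$ by \eqref{eq:mixed};
\item $[x^*,[x,x_k]]=[n_\gamma,x_k]=0$;
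\item $[x^*,y_j]=0$, because $([x^*,y_j]\,|\,z)=(x^*\,|\,[y_j,z])=0$;
\item $[x^*,z^*]=0$, because $\dg_{\alpha+2\gamma}$ is spanned by the $[x,[x,x_k]]=[x^2,x_k]=0$.
\end{itemize}
This proves \eqref{eq:claim}. Now give $\dg$ the $\Z$-grading in which $\alpha$ and $\beta$ have degree $1$, and put
\[
e_1=x_3,\qquad f_1=y_2+z^*,\qquad e_2=x_2+z,\qquad f_2=y_1.
\]
By \eqref{eq:local} and \eqref{eq:claim}, modulo $Z$ we have
\begin{align*}
[e_1,f_1]&\equiv\varphi_{32},&[e_2,f_2]&\equiv\varphi_{21},&[e_1,f_2]&\equiv\varphi_{31},&[e_2,f_1]&\equiv\varphi_{22}+n_\alpha+n_\beta.
\end{align*}
The first two act as the identity on $\dg_{\pm\alpha}+\dg_{\pm\beta}$. The last two lie in $Z$; here $n_\alpha+n_\beta\in Z$ by \eqref{eq:lambda} and the invariance of the form. This contradicts Lemma \ref{lem:obstruction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blocks-points}]
Assume that $\dim\toba(V)<\infty$. Then (i) is Corollary \ref{cor:size4}, and (iii) is Proposition \ref{prop:V13point}. For (ii), suppose that $g_2$ acts non-trivially on $V_1$. If $V_1$ has size $3$, apply Proposition \ref{prop:V13point} to $V_1$ and the point $\ker(g_2-1)\subset V_2$.

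If $V_1$ has size $2$, replace $V_2$ by its subobject $\ker(g_2-1)^2$, a block of size $2$. Let $(e_i,f_i)$ be the pair $(x_2,y_1)$ of \eqref{eq:local} for $V_i$. By Lemma \ref{lem:d}, condition (a) of Lemma \ref{lem:obstruction} holds with $a_{ij}=([n_{g_j},e_i]\,|\,f_i)$. So $a_{11}=a_{22}=1$ and $a_{12}\ne0$. Condition (b) holds by \eqref{eq:mixed}. This is a contradiction.

Conversely, assume (i), (ii) and (iii). Each block of size $3$ splits off a tensor factor of $\toba(V)$, of dimension $2^8$. So we may assume that all blocks have size $2$. Then \eqref{Q} holds, because a $2$-group acts on a module of dimension at most $2$ with $(g-1)(h-1)=0$. By (ii), $\dim\toba(V_1\oplus\dots\oplus V_t)=16^t$, and Corollary \ref{cor:points} applies. The last assertion follows from Theorem \ref{thm:criterion}, since a block of size $3$ violates \eqref{Q}.
\end{proof}

\subsection{Cyclic groups}
Let $\Gamma=\langle g\rangle$ be a cyclic $2$-group. An odd $V(h,\ell)$ with $\ell\ge2$ is a block.

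\begin{proof}[Proof of Theorem \ref{thm:cyclic}]
\emph{Necessity.} Let $\dim\toba(V)<\infty$, and grade by a decomposition of $V$ into indecomposables. Put $n=n_g$. Then $n_\alpha=\lambda(\alpha)n$, where $\lambda(\alpha_i)$ is $1$ for odd summands and $0$ for even ones. So \eqref{eq:lambda} holds. Also, $n$ moves $\dg_{\alpha_i}$ exactly when the $i$-th summand has size at least $2$.

Suppose that some odd summand has size at least $2$. By Corollary \ref{cor:obstruction} (ii) and \eqref{eq:mixed}, all other summands are points. Theorem \ref{thm:blocks-points} then leaves (b) and (c).

Suppose now that all odd summands are points and that (a) fails. Then there are an even summand $U=V(h,\ell)$ with $\ell\ge3$ and an odd point $x$. Let $\alpha$ and $\gamma$ be their degrees in $\Z^\theta$. Write $u_j$ and $u_j^*$ for the bases of $\dg_{\pm\alpha}$ in \eqref{eq:local}. Since $n_\alpha=0$ and $\lambda(\gamma)=1$,
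\begin{equation}\label{eq:fock}
[u_k^*,[u_j,x]]=\delta_{j-1,k}\,x.
\end{equation}
So the $[u_j,x]$ with $j\ge2$ are linearly independent, and $n$ moves $\dg_{\alpha+\gamma}$. Note that $\lambda(\alpha+\gamma)=1$. By Corollary \ref{cor:obstruction} (ii) and \eqref{eq:mixed}, $n$ moves none of the following:
\begin{itemize}[leftmargin=*]
\item $\dg_{\alpha_i}$, for a summand other than $U$;
\item $\dg_{\alpha+\gamma'}$, where $\gamma'$ is the degree of a second odd point;
\item $\dg_{2\alpha}$.
\end{itemize}
Hence all summands other than $U$ are points, and $x$ is the only odd one.

Next, $\ell=3$. Otherwise put $e=[u_4,x]$, and choose $f\in\dg_{-\alpha-\gamma}$ with $([u_j,x]\,|\,f)=\delta_{j,3}$ for $j=2,3,4$. Then $(u_2,u_1^*)$ and $(e,f)$ are $n$-pairs. We have $[e,u_1^*]=0$ by \eqref{eq:fock}. Also $[u_2,f]=0$, since it lies in $\dg_{-\gamma}$ and is orthogonal to $x$. This contradicts Corollary \ref{cor:obstruction} (i).

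Finally, suppose that $h\notin\langle g^4\rangle$. Then $h$ acts on $U$ as $g^2$ does, sending $u_3$ to $u_3+u_1$ and fixing $u_1$ and $u_2$. So $u_1^2=u_2^2=0$. In $\bg$ we have
\[
[n,u_3^2]=[u_2,u_3],\qquad[n,[u_2,u_3]]=[u_1,u_3],\qquad[n,u_2^2]=[u_1,u_2].
\]
As $n$ does not move $\dg_{2\alpha}$, Lemma \ref{lem:b} (ii) shows that $\dg_{2\alpha}=\ku u_3^2$. So $\dim\toba^2(U)\le4$ by \eqref{eq:hilbert}. However, over $\langle h\rangle$ the module $U$ is the sum of a block of size $2$ and a point. The block contributes $3$ to $\dim\toba^2(U)$, and the mixed terms contribute $3$ more, by Lemma \ref{lem:b} (iv) and \eqref{eq:hilbert}. This contradiction shows that (d) holds.

\smallskip
\emph{Sufficiency.} Cases (b) and (c) are covered by Theorem \ref{thm:blocks-points}. In case (a), condition \eqref{Q} holds, and the braiding of the sum of the even summands is the flip. So the Nichols algebra of this sum is an exterior algebra, and Corollary \ref{cor:points} applies.

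In case (d), $g^4$ acts trivially, and the points with degree in $\langle g^4\rangle$ split off. So we may assume that $\Gamma=C_4$ and $V=U\oplus\ku x\oplus Z$. Here $U=V(1,3)$ has a Jordan basis $u_1,u_2,u_3$, the point $x$ has degree $g$, and $Z$ is a sum of points of degree $g^2$.

By \cite[Theorem 2.1]{BO}, $\dim\toba(U\oplus\ku x)=2^9$. Finiteness also follows from \eqref{eq:reduction}. Take $M_1=\Z[\mathrm i]^3$ and $M_2=\Z[\mathrm i]$. Let $\gamma_j=-1$ on $M_j$ and $\gamma_1=1$ on $M_2$, and let $\gamma_2$ act on $M_1$ by the bidiagonal matrix with diagonal $(1,\mathrm i,-\mathrm i)$ and superdiagonal $1$. The complex diagram is \eqref{dg:A2} together with an isolated vertex labeled $-1$.

In $H$, the $u_j$ commute with each other and have square zero, and $Z$ commutes with $u_1$ and $u_2$. For $z\in Z$ put $z'=[u_3,z]$, and let $Z'$ be the space of these elements. Then $z'$ commutes with $U$ and with $g$, and
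\[
\Delta(z')=z'\ot1+g^2\ot z'+u_1g^2\ot z.
\]
So $\Gamma$, $u_1$, $x$, $Z$ and $Z'$ generate a graded subbialgebra to which Lemma \ref{lem:comm} applies. Therefore $Z$ and $Z'$ generate a finite-dimensional algebra $C$ that commutes with $x$. It is also stable under $[u,-]$ for $u\in U$. Hence $\toba(V)=C\,\toba(U\oplus\ku x)$ is finite-dimensional.

\smallskip
Condition \eqref{Q} holds in cases (a) and (b), and it fails in cases (c) and (d). Theorem \ref{thm:criterion} gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:groups}]
If $|\Gamma|\le2$, then \eqref{Q} always holds. If $\Gamma$ has a cyclic direct factor $\langle g\rangle$ of order at least $4$, take a block of size $3$ and degree $g$, with a complement of $\langle g\rangle$ acting trivially.

In the remaining case $\Gamma$ has a direct factor $E=\langle g\rangle\times\langle h\rangle\simeq C_2\times C_2$. Let $V$ be the sum of the regular module $\ku E$, placed in degree $1$, and of two points of degrees $g$ and $h$. Then \eqref{Q} fails. To apply \eqref{eq:reduction}, take $M_1=\Z E$ and $M_2=M_3=\Z$. Let $\gamma_j=-1$ on $M_j$, let $\gamma_2$ and $\gamma_3$ act on $M_1$ as $g$ and $h$, and let all other restrictions be the identity. In the complex diagram, $M_2$ is joined to the two characters of $E$ that are non-trivial on $g$, and $M_3$ to the two that are non-trivial on $h$. This is \eqref{dg:A5} together with an isolated vertex labeled $-1$. So $\dim\toba(V)\le2^{16}$.
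\end{proof}

\subsection{The simple modules}
The sequence \eqref{eq:source} is used in \cite{ABDF2} to show that the double has two simple modules, of dimensions $1$ and $3$. We extend this to all the abelian extensions in Theorem \ref{thm:blocks-points}; for one block and one point, see \cite{ABDFMP}. The realization of the simple modules inside $H$ is due to Radford \cite{Ra}.

Let $V$ be as in Theorem \ref{thm:blocks-points}, with $\dim\toba(V)<\infty$ and all blocks of size $2$. Define $a_j\colon\Gamma\to\ku$ by $h-1=a_j(h)(g_j-1)$ on $V_j$. Put $d(0)=1$, $d(1)=3$, and $d(a)=4$ for $a\ne0,1$.

\begin{prop}
Up to isomorphism, the simple $D(H)$-modules are pairwise distinct modules $L(h)$, $h\in\Gamma$, with $\dim L(h)=\prod_jd(a_j(h))$.
\end{prop}

\begin{proof}
Identify $D(H)$-modules with objects of $\yd H$. Regard $H$ as such an object, with the adjoint action and the regular coaction. Then $L(h)=\ad(H)(h)$ is a graded subobject whose degree zero part is $\ku h$. So $\ku h$ is its only simple subcomodule, and it generates $L(h)$. Thus the $L(h)$ are simple and pairwise non-isomorphic.

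Let $M$ be simple. Since $H$ is local, there is a nonzero $H$-linear map $f\colon M\to\ku$. Then $m\mapsto m_{(-1)}f(m_{(0)})$ embeds $M$ in $H$. The image contains a group-like element $h$, so $M\simeq L(h)$.

Apply Proposition \ref{prop:K} with $N=\Gamma$ and $W=V^\Gamma$. Then $L(h)\subseteq K$, where $\Gamma$ acts trivially and $W$ acts by zero. So only the second basis vector of each block acts non-trivially. These vectors act by commuting derivations, each of which kills the other blocks.

Consider one block, with basis $x_1,x_2$, and put $x_{21}=[x_2,x_1]$ and $a=a_j(h)$. The relations of the restricted Jordan plane \cite[Theorem 3.1]{CLW} give $x_1^2=x_{21}^2=0$ and $[x_2,x_{21}]=x_1x_{21}$. So the successive images of $h$ under $\ad x_2$ are
\[
a\,x_1h,\qquad a\,x_{21}h,\qquad a(a+1)\,x_1x_{21}h,\qquad 0.
\]
The elements $1,x_1,x_{21},x_1x_{21}$ are linearly independent, and $\bigotimes_j\toba(V_j)$ embeds in $\toba(V)$. The formula follows.
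\end{proof}

\end{document}
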